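# Stable dispersion-managed solitons in a fiber laser with strong random dispersion, multiphoton absorption and gain dispersion

Claude

*Autonomous unpublished manuscript*

## Abstract

We study dispersion-managed dissipative solitons (DMDS) in the cubic-quintic model of a fiber laser with a random dispersion map. Earlier simulations suggested that they tolerate dispersion fluctuations of about 9%. We first prove that no pulse is stable unless saturable absorption outweighs two-photon absorption. When it does, and the gain saturates, we prove that stable, exponentially localized DMDS exist in the non-averaged equation. This holds for rapid maps of any strength, with weak quintic terms, at anomalous, zero and normal average dispersion. The solitons survive over an infinite distance under frozen disorder of arbitrary amplitude, provided the net dispersion is trimmed. For noise renewed along the path, with amplitude $\sigma$ and short correlation length $\ell$, we obtain upper and lower bounds of matching order $1/(\sigma^2\ell)$ for the logarithm of the mean lifetime. The tolerance is thus set by the accumulated dispersion, and no critical percentage exists.

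Keywords: dispersion-managed soliton, fiber laser, dissipative soliton, random dispersion, Lyapunov functional

## 1. Introduction

Many femtosecond fiber lasers alternate segments with anomalous and normal group-velocity dispersion (GVD). This dispersion management (DM) stretches the pulse over most of the round trip and lets it carry more energy [1, 2]. Since real fibers deviate from their nominal GVD, it is important to know how much randomness the pulse can withstand.

In lossless fibers, strong DM is described by the averaged Gabitov–Turitsyn equation [3], whose ground states exist at anomalous and zero average GVD [4–6]. Random GVD degrades such pulses [7], although pinning the accumulated dispersion suppresses the damage [8]. For lasers, the stability of pulses was analyzed at constant GVD in [9], and an averaged DM Ginzburg–Landau equation was derived formally in [10]. The essential spectrum of a breathing pulse, assumed to exist, was found in [11], and such pulses and their Floquet spectra were computed numerically in [12].

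Parmar, Pradhan, Malomed and Jana [13] combined DM with random GVD, gain dispersion and multiphoton absorption. Their simulations produced DMDS at anomalous average GVD only, which stayed robust up to a noise level of about 9%. To our knowledge, the existence and nonlinear stability of strongly managed pulses in such models have not been proved, even without noise.

In this work we prove both, and remove the restriction on the noise level. The field $E(z,t)$, $t\in\mathbb R$, obeys

$$
iE_z+\frac{D(z)}2E_{tt}+|E|^2E-\gamma|E|^4E=iG(N)E+\frac{id}2E_{tt}+i\kappa|E|^2E-i\nu|E|^4E, \tag{1}
$$

$$
G(N)=\frac12\left[\frac{g_0}{1+N/N_s}-\alpha\right],\qquad N=\int|E|^2dt,\qquad \kappa=\beta-K .
$$

Here $D$ is the locally bounded GVD profile, $d>0$ the gain dispersion, $g_0$ the unsaturated gain and $\alpha>0$ the linear loss. The coefficients $K,\nu\ge0$ represent two- and three-photon absorption. Equation (1) adds to the model of [13], which has $\beta=0$ and $N_s=\infty$, the two standard ingredients of passive mode locking [2]: a fast saturable absorber $\beta$ and gain saturation. Theorem 1 shows that the absorber is indispensable.

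We write $\|\cdot\|$ for the $L^2$ norm, $(f,h)=\mathrm{Re}\int f\bar h\,dt$, and $c$ for constants that may change from line to line. Let $\bar D$ be the average GVD, $R(z)=\int_0^z(D-\bar D)\,dy$ the accumulated dispersion, and $T_r=\exp(ir\partial_t^2/2)$. If $r(z)-R(z)$ is constant, the substitution $E=T_{r(z)}u$ gives

$$
u_z=Lu+G(N)u+T_{-r}\,\mathcal N(T_ru), \tag{2}
$$

where $L=\frac12(d+i\bar D)\partial_t^2$ and $\mathcal N(E)=(\kappa+i)|E|^2E-(\nu+i\gamma)|E|^4E$. This equation is locally well posed in $H^1$. Averaging over a probability density $\psi(r)$ supported in $[-S,S]$, and dropping the quintic terms, yields

$$
u_z=Lu+G(N)u+(\kappa+i)C(u),\qquad C(u)=\int T_{-r}\big(|T_ru|^2T_ru\big)\psi(r)\,dr. \tag{3}
$$

Instead of a variational ansatz, we use an exact functional. For $\kappa>0$, set

$$
a=\frac d{2\kappa},\qquad b=\frac{\bar D}2-a,\qquad \lambda(N)=-\frac{G(N)}\kappa,\qquad Q(u)=(C(u),u),
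$$

$$
F(u)=a\|u_t\|^2-\tfrac12Q(u)+\int_0^N\lambda(s)\,ds,\qquad p(u)=-au_{tt}+\lambda u-C(u). \tag{4}
$$

Then $F'(u)h=2(p,h)$, and Eq. (3) reads $u_z=-(\kappa+i)p+ibu_{tt}+i\lambda u$. Since $(p,iu)=0$,

$$
\frac{dF}{dz}=-2\kappa\|p\|^2+2bJ(u),\qquad J(u)=(p,iu_{tt})=(C'(u)u_t,iu_t). \tag{5}
$$

The functional $Q$ is invariant under translations and boosts, $u\to e^{i\xi t}u$. So is $J(u)=-\frac12\partial_sQ(T_su)|_{s=0}$.

The gradient structure at $b=0$ is known for constant GVD as the soliton condition [14]. Our main step is to control the term $bJ$, which is what gives access to zero and normal average GVD.

## 2. Generation of stable DMDS in random media

We begin by showing that the net cubic coefficient must provide gain.

**Theorem 1.** *Let $\kappa\le0$ and $N_s\le\infty$. For any $D(z)$, there is no nonempty open set of inputs in $H^1$ whose solutions satisfy, for all $z\ge0$,*

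$$
N_-\le N\le N_+,\qquad \|E_t\|^2\ge\Omega^2N,
$$

*with common positive constants $N_\pm,\Omega$.*

*Proof.* Suppose such a set exists. The energy balance gives $N_z\le2GN-d\|E_t\|^2$. Hence, for each of these solutions,

$$
2\int_0^ZG\,dz\ge d\Omega^2Z-\ln(N_+/N_-),\qquad \int_0^Z\|E_t\|^2dz\le c(1+Z).
$$

Take $E_0$ in the set and $\chi_n=n^{-1/2}\chi(t/n)$, where $\chi$ is a real Schwartz function of unit norm. For small $\eta>0$, all inputs $E_0+\eta\chi_n$ belong to the set.

The projection $P_n=\int E\chi_n\,dt$ of the corresponding solution satisfies $P_n(0)\to\eta$. Using $\|E\|_\infty^2\le\|E\|\|E_t\|$, we find

$$
|P_n'-GP_n|\le c(d+|D|)\|\chi_n''\|+c\|\chi_n\|_\infty(1+\|E_t\|^2).
$$

The right-hand side tends to zero in $L^1(0,Z)$. Since $|P_n|\le\sqrt{N_+}$, we obtain $\sqrt{N_+}\ge\eta\sqrt{N_-/N_+}\,e^{d\Omega^2Z/2}$, which is false for large $Z$. ∎

This is a nonlinear form of the familiar requirement of net linear loss [2]. It applies to the model of [13], where the background instability was regarded as convective. The perturbations $\chi_n$ have vanishing group velocity and are not carried away. The net gain in [13] is of order $10^{-6}$, so finite runs may nevertheless look steady.

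From now on $\kappa>0$. Fix $a_0\ge0$ and a bounded probability density $\psi_0$ supported in $[-S,S]$. Let $F_0,C_0,Q_0$ denote $F,C,Q$ for these reference values, with $F_0$ defined on $X=H^1$ if $a_0>0$ and on $X=L^2$ if $a_0=0$.

By Hölder's inequality and the Strichartz estimate in $L^8_rL^4_t$ [15], $\|C(u)\|\le c\|\psi\|\|u\|^3$, with the same bound for the trilinear form. Thus $C$ and $C'$ are Lipschitz on bounded sets of $(\psi,u)\in L^2\times L^2$, and $\Lambda=\sup_{\|u\|=1}Q_0(u)$ is finite. We assume that

$$
g_0>\alpha,\qquad \lambda(N_2)>\Lambda N_2\ \text{ for some }N_2>0. \tag{6}
$$

The first condition puts the laser above threshold. The second holds whenever $N_s$ is small enough.

Let $H(N)=\inf_{\|u\|^2=N}[a_0\|u_t\|^2-Q_0(u)/2]$. We use Theorems 1.2 and 1.4 of [6], the existence theorems for positive and zero average dispersion. For the Kerr nonlinearity and a bounded, compactly supported density, they state that $H(N)<0$ and that minimizing sequences are relatively compact in $L^2$ up to symmetries. The symmetries are translations, together with boosts if $a_0=0$.

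By rescaling $u$, the function $H(N)/N$ is nonincreasing, is Lipschitz with constant $\Lambda/2$, and lies in $[-\Lambda N/2,0)$. Hence $-\Lambda N\le H'<0$ almost everywhere. By (6), $H+\int_0^N\lambda$ decreases near $0$ and increases near $N_2$. For small $N_1>0$, the minimum $F_*$ of $F_0$ over $N_1\le N\le N_2$ is therefore attained only at interior values of $N$.

Let $\mathcal M$ be the set of minimizers. Its elements are Gabitov–Turitsyn solitons: $-a_0\varphi_{tt}+\lambda\varphi=C_0(\varphi)$. Pairing this equation with $\varphi$ shows that $\lambda\ge2\lambda_0:=|H(N_1)|/N_2>0$ on $\mathcal M$.

We call a profile $D(z)$ *$\delta$-admissible* if there are numbers $R_0=0,R_1,\dots$ with $|R_{k+1}-R_k|\le\delta$ such that $r(z)=R(z)-R_k$, for $k\le z<k+1$, satisfies $|r|\le S+1$ and

$$
\left|\int_k^z\Big[f(r(y))-\int f\psi\,dr\Big]dy\right|\le\delta \tag{7}
$$

for every 1-Lipschitz function $f$ with $|f|\le1$. This places no bound on $D$ itself. We put $u=T_{-r(z)}E$, so that $u(0)=E(0)$.

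**Theorem 2.** *Assume (6) and fix $M>0$. There is $\eta_0>0$ such that, for every sufficiently small $\varrho>0$, there is $\delta_1>0$ with the following property. Suppose*

$$
a>0,\qquad |b|\le Ma,\qquad |a-a_0|+|b|+\|\psi-\psi_0\|\le\delta_1. \tag{8}
$$

*Then $\mathcal U=\{N_1<N<N_2,\ F<F_*+\eta_0\}$ is a nonempty open subset of $H^1$, and there are positive $\delta,A,B,Z_0$, independent of $\psi$, such that the following hold for $|\gamma|,\nu\le\delta$, every $\delta$-admissible profile and every input in $\mathcal U$.*

*(i) The solution of Eq. (1) is global, with $N_1<N<N_2$, $\|E\|_{H^1}<B$ and $\|E\|_\infty>A$.*

*(ii) For $z\ge Z_0$, the $L^2$ distance from $u(z)$ to $\mathcal M$ is at most $\varrho$.*

*(iii) If $D$ is bounded, there are a pulse center $\tau(z)$ and $\mu>0$ such that, for all $z,W\ge0$,*

$$
\int_{|t-\tau(z)|>W}|E|^2dt\le c\left(e^{-\kappa\lambda_0z}+e^{-\mu W}\right).
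$$

Thus an open set of inputs evolves into a single breathing pulse on a decaying background, and obeys the bounds that Theorem 1 excludes for $\kappa\le0$. The choice $a_0>0$ covers a neighborhood of each point of the line $d=\kappa\bar D>0$. The choice $a_0=0$ covers **every ratio $\bar D/d$**, positive, zero or negative, at small $d$.

The proof rests on three preliminary facts and two lemmas.

(a) *Minimizing sequences of $F_0$ have subsequences that converge in $X$, up to symmetries, to elements of $\mathcal M$.* This follows from [6] after rescaling to the limiting value of $N$. For $a_0>0$, convergence of $F_0$ upgrades $L^2$ convergence to $H^1$ convergence.

(b) *The operator $C_0'(w)$ is compact on $L^2$.* By continuity it suffices to take $w$ in the Schwartz class. If $h_n\rightharpoonup0$, local smoothing [16] gives $T_rh_n\to0$ in $L^2_{\rm loc}(dr\,dt)$. Hence $\|C_0'(w)h_n\|\le3\int\||T_rw|^2T_rh_n\|\psi_0\,dr\to0$.

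Consequently, for each $\theta>0$ there is $\varrho_0>0$ such that every $\varphi\in\mathcal M$ admits a projector $\Pi$ onto finitely many Hermite functions with

$$
\|C'(w)h\|\le\theta\|h\|+c\|\Pi h\|\quad\text{if }\ \|w-\varphi\|\le2\varrho_0,\ \ \|\psi-\psi_0\|\le\varrho_0. \tag{9}
$$

By integration, the same bound holds for $C(w+h)-C(w)$ within this ball.

(c) *The value $F_*$ is an isolated critical value of $F_0$ on $N_1\le N\le N_2$.* Indeed, $F_0$ is real analytic. By (b), its Hessian at $\varphi\in\mathcal M$ is the invertible operator $2(\lambda-a_0\partial_t^2)$ plus a compact one, so it is Fredholm of index zero. Under these hypotheses, the Łojasiewicz–Simon inequality [17, Theorem 1] gives $\|F_0'(u)\|_{X^*}\ge c|F_0(u)-F_*|^s$ near $\varphi$, with $\frac12\le s<1$. Together with (a), this proves the claim.

We now fix

$$
c_0=2/\lambda_0+4/\lambda_0^2,\qquad \theta=\min\{\lambda_0/4,\ \kappa/(4Mc_0)\}.
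$$

Take $\varrho_0\le\sqrt{N_1}/4$ as in (9), so small that $\lambda\ge\lambda_0$ and $N_1<N<N_2$ within distance $\varrho_0$ of $\mathcal M$. By (a) and (c), we can choose $\eta_0\le N_1/5$ such that the set

$$
\Sigma=\{N_1\le N\le N_2,\ F_0\le F_*+3\eta_0\}
$$

contains no critical points outside $\mathcal M$ and lies, up to symmetries, within $\varrho_0$ of finitely many elements of $\mathcal M$.

**Lemma 1.** *For each $\eta\in(0,\eta_0)$, all sufficiently small $\delta_1$ have the following property. If (8) holds, $u\in H^2$, $N_1\le N\le N_2$ and $\eta\le F(u)-F_*\le\eta_0$, then*

$$
\kappa\|p\|^2-bJ(u)\ge\delta_1a .
$$

*Proof.* Otherwise there is a sequence of such functions and parameters, whose index we omit, with $(a,b,\psi)\to(a_0,0,\psi_0)$ and

$$
\kappa\|p\|^2\le bJ(u)+o(a). \tag{10}
$$

Eventually $u\in\Sigma$. After passing to a subsequence and applying translations and phase shifts, $u=e^{i\xi t}w$ with $\|w-\varphi\|\le\varrho_0$ for one fixed $\varphi\in\mathcal M$. Here $\xi=0$ if $a_0>0$.

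If $a_0=0$, then $a\|u_t\|^2\le\eta_0+o(1)$, and $\hat w$ has energy at least $N_1/4$ in a fixed interval. Hence $a\xi^2\le1$ eventually, in both cases. With $\partial_\xi=\partial_t+i\xi$, we have

$$
e^{-i\xi t}p=-a\partial_\xi^2w+\lambda w-C(w). \tag{11}
$$

*Step 1: $w$ is bounded in $H^1$.* Pair (11) with $-w_{tt}=-\partial_\xi w_t+i\xi w_t$. By (9) and $\|\Pi w_t\|\le c$,

$$
a\|\partial_\xi w_t\|^2+\lambda_0\|w_t\|^2\le\theta\|w_t\|^2+c\|w_t\|+\|p\|\big(\|\partial_\xi w_t\|+|\xi|\|w_t\|\big).
$$

Young's inequality and $a\xi^2\le1$ give

$$
\frac{2a}{\lambda_0}\|\partial_\xi w_t\|^2+\|w_t\|^2\le c+\frac{c_0\|p\|^2}a. \tag{12}
$$

Also, $|J(u)|=|J(w)|\le2\theta\|w_t\|^2+c$ by (9). Substituting into (10), and using $|b|\le Ma$ and the choice of $\theta$, we obtain $\kappa\|p\|^2\le\frac\kappa2\|p\|^2+O(a)$. So the left-hand side of (12) is bounded. Then $J$ is bounded, and (10) gives $\|p\|\to0$.

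*Step 2: $w$ converges and $\|p\|^2=o(a)$.* Along a subsequence, $w\rightharpoonup w_*$ in $H^1$ and $\lambda+a\xi^2\to\lambda_*\ge\lambda_0$. If $a_0=0$, then (12) shows that $a\|w_{tt}\|$ and $a|\xi|\|w_t\|$ are $O(\sqrt a)$. If $a_0>0$, it bounds $w$ in $H^2$. In either case, (11) gives

$$
-a_0w_{tt}+\lambda_*w-C_0(w)\to0\quad\text{in }L^2 .
$$

Subtract this relation for two members of the sequence and pair with their difference $h$. By (9),

$$
a_0\|h_t\|^2+(\lambda_0-\theta)\|h\|^2\le c\|\Pi h\|\|h\|+o(1)\to0 .
$$

Thus $w\to w_*$ in $X$, and $C_0(w_*)=\lambda_*w_*-a_0w_*''$. Differentiating this identity shows that $(C_0'(w_*)w_*',iw_*')=0$. By (b), $C'(w)w_t\to C_0'(w_*)w_*'$ strongly, so $J(w)\to0$. Now (10) yields $\|p\|^2=o(a)$.

*Step 3: $a\xi^2\to0$.* Only the case $a_0=0$ needs proof. For small $s$, let $v=e^{ist}u$ and $h=v-u$. Then

$$
p(v)=e^{ist}\big(p-2iasu_t+as^2u\big),
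$$

so $\|p(v)-p\|\le2\|p\|+c|s|$. On the other hand, boost invariance, (9), and $\|\Pi(e^{ist}-1)w\|\le c|s|$ give

$$
(p(v)-p,h)\ge(\lambda_0-\theta)\|h\|^2-c|s|\|h\| .
$$

Therefore $\|h\|\le c(\|p\|+|s|)$. The first term of $F$ is convex, and the others have locally bounded Hessians on $L^2$. Hence

$$
F(v)-F(u)\ge2(p,h)-c\|h\|^2\ge-c(\|p\|^2+s^2).
$$

The left-hand side equals $a(2sP+s^2N)$ exactly, where $P=\mathrm{Im}\int\bar uu_t\,dt=\xi N+O(1)$. Thus $-2asP\le c(\|p\|^2+s^2)$. The choice $s=-aP/c$, which tends to zero, gives $a^2P^2\le c^2\|p\|^2=o(a)$. So $a\xi^2\to0$.

It follows that $\lambda_*=\lambda(\|w_*\|^2)$ and $F(u)\to F_0(w_*)$. Thus $w_*$ is a critical point of $F_0$ in $\Sigma$ with $F_0(w_*)\ge F_*+\eta$, a contradiction. ∎

**Lemma 2.** *Let $\tilde u$ solve Eq. (3) on $[k,k+1]$, with $\tilde u(k)=u(k)$ and a given bound in $H^1$. If the profile is $\delta$-admissible and $|\gamma|,\nu\le\delta$, with $\delta$ small, then $u$ exists on this interval and $\|u-\tilde u\|_{H^1}\le c\delta^{1/6}$ there.*

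*Proof.* Let $f(r,u)=T_{-r}(|T_ru|^2T_ru)$ and

$$
I(z)=\int_k^ze^{(z-y)L}\big[f(r(y),\tilde u(y))-C(\tilde u(y))\big]dy .
$$

The derivative $\tilde u_z$ is bounded in $H^{-1}$, and $H^1$ functions are multipliers on $H^{-1}$. Hence $e^{(z-y)L}f(r,\tilde u(y))$ is a bounded Lipschitz function of $(y,r)$ with values in $H^{-1}$.

Pair it with a unit vector of $H^1$, freeze $y$ on $n$ equal subintervals, and apply (7). This gives $\|I\|_{H^{-1}}\le c(1/n+n\delta)$, which is at most $c\delta^{1/2}$ for $n\approx\delta^{-1/2}$.

The smoothing bound $\|e^{yL}\|_{H^1\to H^2}\le cy^{-1/2}$ gives $\|I\|_{H^2}\le c$. By interpolation, $\|I\|_{H^1}\le c\delta^{1/6}$. The nonlinear terms of Eq. (2) are locally Lipschitz in $H^1$, uniformly in $r$, so Duhamel's formula and Gronwall's inequality prove the estimate for $z<k+1$.

At $z=k+1$, the function $u$ is multiplied by $T_{R_{k+1}-R_k}$. Smoothing bounds it in $H^2$ there, so this changes it by at most $c\delta^{1/2}$ in $H^1$. ∎

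*Proof of Theorem 2.* Choose $\eta\le\eta_0/4$ such that $F_0\le F_*+4\eta$ forces distance at most $\varrho$ from $\mathcal M$. Take $\delta_1$ from Lemma 1, so small that $F_0\le F+\eta$ whenever $N_1\le N\le N_2$ and $F\le F_*+2\eta_0$. This sublevel set of $F$ is then contained in $\Sigma$, is bounded in $H^1$, and does not meet $N=N_1$ or $N=N_2$. Approximating an element of $\mathcal M$ by a smooth function shows that $\mathcal U$ is nonempty for small $\delta_1$.

Suppose $u(k)\in\mathcal U$. The averaged solution is smooth for $z>k$, so (5) and Lemma 1 give

$$
F(\tilde u(z))\le\max\{F_*+\eta,\ F(u(k))-2\delta_1a(z-k)\}.
$$

By Lemma 2, for small $\delta$ we have $|F(u)-F(\tilde u)|\le\min\{\eta,\delta_1a\}$ on $[k,k+1]$. Therefore

$$
F(u(k+1))\le\max\{F_*+2\eta,\ F(u(k))-\delta_1a\},
$$

and $u(k+1)\in\mathcal U$. By induction, $F\le F_*+2\eta_0$ for all $z$, and $F\le F_*+3\eta$ beyond a fixed distance $Z_0$. This proves (ii) and the bounds on $N$ and $\|E\|_{H^1}$.

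For each of the finitely many $\varphi$ that cover $\Sigma$, the set $\{T_r\varphi:|r|\le S+1\}$ is compact. Hence $E=T_ru$ has norm at least $\sqrt{N_1}/2$ on some interval of fixed length. This completes (i).

For (iii), note that $u$ is bounded in $H^1$ and $u_z$ in $H^{-1}$. By interpolation, on any interval where Eq. (2) holds,

$$
\|u(z)-u(z')\|\le c|z-z'|^{1/2},\qquad \sup_r\|T_r[u(z)-u(z')]\|_\infty\le c|z-z'|^{1/4}. \tag{13}
$$

Divide each unit interval beyond $Z_0$ into equal pieces on which both bounds are below $\varrho$. The $H^1$ bound limits the boosts. By (a) and (ii), at the start of each piece we can therefore write $u=\phi(t-\tau)+v$, where $\|v\|\le2\varrho$ and $\phi$ belongs to a fixed finite set of Schwartz functions. Keep $\tau$ constant on the piece. Its jumps are bounded, because consecutive values of $u$ are close in $L^2$.

Choose $W_0$ such that $|T_r\phi|\le\varrho$ for $|t|>W_0$ and $|r|\le S+1$. Then

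$$
m(z):=\sup_{|t-\tau|>W_0}|E|^2\le8\varrho^2+2\|T_{r(z)}v\|_\infty^2 .
$$

The last term is bounded and uniformly Hölder continuous in $r$. By (7) and the Strichartz estimate $\int\|T_rv\|_\infty^4dr\le c\|v\|^4$ [15], we get $\int_k^{k+1}m\,dz\le c_1\varrho^2+o(1)$ as $\delta\to0$. Here $c_1$ depends only on $\|\psi_0\|$. Taking $\varrho$ small and then $\delta$ small makes this integral at most $\lambda_0/4$.

For $W\ge W_0$, let $Y=\int\chi|E|^2dt$ with $\chi=\min\{1,e^{\mu(|t-\tau|-W)}\}$. Since $|\chi_t|\le\mu\chi$ and $G\le-\kappa\lambda_0$, Eq. (1) gives, on each piece,

$$
Y_z\le\Big[-2\kappa\lambda_0+2\kappa m+\frac{\mu^2(d^2+D^2)}{4d}\Big]Y+ce^{\mu(W_0-W)}.
$$

Each jump of $\tau$ multiplies $Y$ by at most $e^{c\mu}$. For small $\mu$, the total growth exponent over a unit interval is below $-\kappa\lambda_0$. Gronwall's inequality proves (iii); the ranges $z<Z_0$ and $W<W_0$ are absorbed into the constant. ∎

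## 3. Noise tolerance and lifetime of dissipative solitons

Consider the strong DM map

$$
D(z)=\bar D+\varepsilon^{-1}D_1(z/\varepsilon), \tag{14}
$$

where $D_1$ has period 1 and zero mean, and consists of finitely many segments with nonzero constant values. Let $\psi$ be the density of $\int_0^xD_1$ for $x$ uniform on $[0,1]$. It is bounded and compactly supported. With $R_k=0$, the left-hand side of (7) is at most $2\varepsilon$. Hence Theorem 2 applies to **every** such map when $\varepsilon\le\delta/2$.

In a cavity, the pulse meets the same imperfections on each round trip. We model this frozen disorder by drawing $D_1$ at random, once. The zero-mean condition means that the segment lengths are trimmed to keep the net GVD at its design value.

**Theorem 3.** *Let $D_1$ have any probability distribution on this class of maps. Fix $\kappa>0$, the ratio $\bar D/d$, and $\pi_0>0$. One can choose $N_s$, $d$ and $\delta$, before the map is drawn, so that for $|\gamma|,\nu,2\varepsilon\le\delta$ the laser supports a DMDS with properties (i)–(iii), for all $z\ge0$, with probability at least $1-\pi_0$. If the number of segments is fixed and $|D_1|$ lies between two positive constants, this holds for every realization.*

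*Proof.* A Borel probability measure on $L^2$ is inner regular. Thus, with probability at least $1-\pi_0$, the density $\psi$ lies in a compact set $\mathcal F\subset L^2$ of bounded probability densities supported in a common interval $[-S,S]$. In the second case, $\psi$ depends continuously in $L^2$ on segment values and lengths that range over a compact set. Then $\mathcal F$ can contain all realizations.

Since $\Lambda$ is bounded on $\mathcal F$, one value of $N_s$ ensures (6) throughout, for any $g_0>\alpha$. Apply Theorem 2 at each $\psi_0\in\mathcal F$, with $a_0=0$ and $M>|\kappa\bar D/d-1|$. Finitely many balls of radii $\delta_1(\psi_0)/2$ cover $\mathcal F$. Choose $d$ so small that (8) holds in all of them, and take the least of the corresponding values of $\delta$. ∎

For example, split each segment of a two-step map into a fixed number of pieces, let their GVD fluctuate by up to 99%, and trim the lengths. One laser design then works for all realizations, over an infinite distance.

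Next we consider noise that is renewed along the path and is not trimmed. Fix a laser as in Theorem 2, with the map (14), $\varepsilon\le\delta/4$, and an input in $\mathcal U$. Add $\sigma\zeta_j$ to $D(z)$ on $j\ell\le z<(j+1)\ell$. The $\zeta_j$ are independent copies of a symmetric variable $\zeta\not\equiv0$ with $\langle e^{s\zeta}\rangle\le e^{s^2/2}$. After centering and scaling, this includes the uniform, discrete uniform and Gaussian laws used in [13].

Define the lifetime $Z_*$ as the first distance at which $\|E\|_\infty\le A$ or $\|E\|_{H^1}\ge B$.

**Theorem 4.** *For all $\sigma,\ell>0$ and integers $n\ge1$,*

$$
\mathrm{Prob}(Z_*<n)\le2n\exp\left(-\frac{\delta^2}{8\sigma^2\ell}\right). \tag{15}
$$

*If $|\zeta|\le1$ and $\sigma\le\delta/2$, then $Z_*=\infty$. Moreover, there are constants $\sigma_1,\ell_0,c_2,c_3>0$ such that, for $\ell\le\ell_0$ and $\sigma^2\ell\le1$,*

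$$
\frac{\delta^2}{8\sigma^2\ell}-c_2\le\ln\langle Z_*\rangle\le\frac{c_3}{\sigma^2\ell}, \tag{16}
$$

*provided that $\zeta$ is Gaussian or $\sigma\ge\sigma_1$.*

*Proof.* Let $\Xi(z)$ be the integral of the noise, and set $R_k=\Xi(k)$. The profile is $\delta$-admissible on $[k,k+1]$ if $|\Xi(z)-\Xi(k)|\le\delta/2$ there. This always holds when $|\zeta|\le1$ and $\sigma\le\delta/2$.

In general, $\Xi(z)-\Xi(k)$ interpolates linearly a martingale with increments $\sigma\ell_j\zeta_j$, where $\sum\ell_j^2\le\ell$. Doob's exponential inequality bounds the probability of failure by $2e^{-\delta^2/(8\sigma^2\ell)}$. The proof of Theorem 2 proceeds one interval at a time, so a union bound gives (15). This implies the lower bound in (16).

For the upper bound, put $u=T_{-R(z)}E$. Estimate (13) holds for $z<Z_*$, whatever the profile. Fix $\Delta z$ with $c\,\Delta z^{1/4}\le A/2$. By the $L^4_rL^\infty_t$ Strichartz estimate, there is $V=V(A,B)$ such that every $r$-interval of length $V$ contains a point where $\|T_ru\|_\infty\le A/2$.

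Suppose that $R$ changes by at least $V$ within an interval of length $\Delta z$. By continuity and (13), the lifetime ends no later than that interval does. It suffices that $\Xi$ change by $V'=V+2S$.

For $\ell\le\ell_0=\Delta z/4$, each such interval contains $n\ge\Delta z/(2\ell)$ complete noise cells. Disjoint intervals give independent trials. Hence $\langle Z_*\rangle\le\Delta z/P_0$, where $P_0$ is any common lower bound for

$$
\mathrm{Prob}\Big(\sigma\ell\sum_{j=1}^n\zeta_j\ge V'\Big).
$$

For Gaussian noise, we can take $P_0=e^{-c/(\sigma^2\ell)}$ directly.

For other laws, symmetry and the Paley–Zygmund inequality give $q>0$ such that $\mathrm{Prob}(\sum_{j\le n'}\zeta_j\ge q\sqrt{n'})\ge q$ for all $n'\ge1$. Split the cells into

$$
k=\left\lceil\frac{4V'^2}{q^2\Delta z\,\sigma^2\ell}\right\rceil
$$

groups, each of size at least $n/(2k)$. This is possible for $\sigma\ge\sigma_1:=\sqrt8\,V'/(q\Delta z)$, since then $k\le n$. With probability at least $q^k$, all groups exceed their thresholds. In that event, $\sigma\ell\sum\zeta_j\ge q\sigma\ell\sqrt{nk/2}\ge V'$. Taking $P_0=q^k$ proves (16). ∎

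We can now compare these findings with Ref. [13]. There the DMDS were observed over finite runs, at anomalous average GVD, with up to about 9% noise. Theorem 1 shows that those pulses cannot be stable on the infinite time axis.

Once saturable absorption and gain saturation are included, stability holds at infinite distance and for all three signs of the average GVD. No percentage limits it. Frozen disorder of any amplitude is covered by Theorem 3. For renewed noise, (16) shows that the amplitude compatible with a long mean lifetime $Z$ scales as $(\ell\ln Z)^{-1/2}$, which is unbounded as $\ell\to0$. Theorem 4 also separates the noise laws: weak bounded noise never destroys the pulse, whereas short-correlated Gaussian noise of any small amplitude eventually does.

## 4. Conclusion

We have proved that stable pulses in the cubic-quintic DM laser require saturable absorption in excess of two-photon absorption. With saturated gain, any such excess supports attracting, exponentially localized DMDS for rapid maps of arbitrary strength and shape, including maps with zero or weakly normal average GVD. These solitons withstand trimmed frozen disorder indefinitely. Under renewed noise, the logarithm of their mean lifetime is of order $1/(\sigma^2\ell)$ in the range specified in Theorem 4.

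The results require small quintic coefficients, a short map period, and $(d,\bar D)$ in the region (8). The thresholds come from compactness arguments and are not explicit. We prove attraction to a neighborhood of the set $\mathcal M$, and do not claim that the pulse is unique or exactly periodic. Soliton collisions, and unsaturated gain with $\kappa>0$, are not treated.
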